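\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\overline{F}}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\labelenumi}{(\roman{enumi})}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf An integral test for quasi-stationary distributions of standard processes with no negative jumps and their domains of attraction}
\end{center}
\begin{center}
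{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
For a standard process with no negative jumps killed at the lower boundary, we show that the decay parameter is, up to a universal factor, the reciprocal of an explicit quantity built from the $0$-scale function. This gives an integral test for the existence of a quasi-stationary distribution. We then characterize the domain of attraction of every quasi-stationary distribution by the tail of the lifetime, and determine exactly when the logarithmic tail of the initial distribution decides the attraction to a non-minimal one. The Yaglom limit may fail to exist even in the non-lattice case. We prove that it exists under a uniform non-lattice condition, which covers all non-lattice spectrally positive L\'evy processes with a positive decay parameter.
\end{abstract}

\section{Introduction}

Quasi-stationary distributions (QSDs) describe a Markov process which is bound to be killed but has survived for a long time. When the process has no negative jumps, they can be written down by means of scale functions. Noba \cite{Noba} constructed scale functions $W^{(q)}(x,y)$ for general standard processes with one-sided jumps. Noba and Yamato \cite[Theorem 5.3]{NY} used them to list the QSDs of such a process on an interval with end points $0$ and $\ell$, killed at the hitting time $\tau$ of $0$. All of them have the form
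\begin{align}
\nu_\lambda(dx):=\lambda W^{(-\lambda)}(0,x)m(dx), \label{nu}
\end{align}
where $m$ is the reference measure. If $\ell$ is an entrance boundary, only the decay parameter $\lambda=\lambda_0$ occurs. If $\ell$ is non-entrance, every $\lambda\in(0,\lambda_0]$ occurs, provided that $\lambda_0>0$.

This theorem gives no way to decide whether $\lambda_0>0$ in the non-entrance case, and it does not say which initial distributions lead to which $\nu_\lambda$. The purpose of the present paper is to settle both points under the same assumptions.

\subsection{Existence of quasi-stationary distributions}

Put $W:=W^{(0)}$ and
\begin{align}
r(x)&:=\int_{(0,\ell)}(W(0,u)-W(x,u))\,m(du), \label{r}\\
B&:=\inf_{c>0}\ \sup_{x>0}\int_{(0,\ell)}\e^{c(r(u)-r(x))}(W(0,u)-W(x,u))\,m(du), \label{B}
\end{align}
with $B:=\infty$ if $r$ is not finite. We prove that
\[
1/B\le\lambda_0\le 55/B .
\]
Hence a QSD exists if and only if $B<\infty$, and the set of QSDs is read off from $W$ and $m$.

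For diffusions and birth-and-death processes, two-sided estimates of this kind are classical (see Muckenhoupt \cite{Muck} and Chen \cite{Chen}). They rest on a Hardy inequality, and thus on reversibility. For non-reversible skip-free chains, explicit criteria are known for ergodicity and strong ergodicity \cite{Zhang}, whereas the exponential case is regarded as much harder (see the discussion of single birth processes in \cite{CZ}). We are not aware of an earlier criterion of this type for $\lambda_0>0$ without reversibility. In place of the Hardy inequality we use a Harnack inequality for $x\mapsto\bE_x[\e^{\lambda\tau}]$ in the scale $r$.

\subsection{Domains of attraction}

We show that $\bP_\mu[X_t\in\cdot\mid\tau>t]$ converges weakly to $\nu_\lambda$ if and only if
\begin{align}
\lim_{t\to\infty}\frac{\bP_\mu[\tau>t+s]}{\bP_\mu[\tau>t]}=\e^{-\lambda s}\quad(s\in\bR). \label{ratio}
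\end{align}
Yamato \cite[Theorem 1.1]{Yunif} obtained this equivalence for diffusions under an additional hypothesis, the first hitting uniqueness. We need no such hypothesis. Our proof uses the fact, established in \cite{NY}, that $q\mapsto W^{(q)}(x,y)$ is entire and of exponential type.

One would also like a condition on $\mu$ itself. Sufficient conditions have been found for particular models: Brownian motion with drift \cite{MPS}, the Ornstein--Uhlenbeck process \cite{LS}, Kummer diffusions \cite{Yunif} and, recently, the absorbed simple random walk \cite{Pollett}. Some of them involve only the logarithm of the initial density, and others require regular variation. We explain this difference. For $\lambda<\lambda_0$, the relation $\log\mu[x,\ell)\sim\log\nu_\lambda[x,\ell)$ is always necessary for the attraction to $\nu_\lambda$. It is sufficient exactly when $\Var_x(\tau)$ is of the order of $\bE_x[\tau]$ and $\tau$ is asymptotically non-lattice.

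\subsection{Yaglom limit}

In the entrance case, convergence to $\nu_{\lambda_0}$ was proved in \cite[Theorem 5.24]{NY} under a continuity assumption on the transition probabilities, and with an exponential rate in \cite{Yent} under the strong Feller property. We show that weak convergence holds for all initial distributions if and only if $\tau$ is non-lattice.

It is natural to expect that the Yaglom limit exists in the non-entrance case too whenever $\tau$ is non-lattice and $\lambda_0>0$. We show that this is false, and that it becomes true under a uniform non-lattice condition. As a consequence we describe all domains of attraction for every non-lattice spectrally positive L\'evy process. For L\'evy processes, the QSDs were classified in \cite{Ylevy}, and the Yaglom limit was obtained by Kyprianou and Palmowski \cite{KP} for two classes defined by conditions on the exponential moments and the tails. Our method goes back to the ratio limit theorem of Kingman and Orey \cite{KO}. Kesten \cite{Kesten} proved a related theorem for uniformly aperiodic chains with bounded jumps.

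\subsection{Outline}

Section \ref{sec:pre} collects the assumptions and the results we quote. The integral test is proved in Section \ref{sec:test} and the criterion \eqref{ratio} in Section \ref{sec:general}. Section \ref{sec:nonmin} treats the non-minimal QSDs and Section \ref{sec:yaglom} the minimal one. Each of these four sections begins with its main statements. In Appendix \ref{app:chain} we extend the integral test to downward skip-free chains and answer two questions of Pollett \cite{Pollett}. Appendix \ref{app:proofs} contains the proofs of three lemmas.

\section{Preliminary}\label{sec:pre}

\subsection{Scale functions and quasi-stationary distributions}

Let $X$ be a standard process with no negative jumps on $I=[0,\ell)$ or $[0,\ell]$. We write $I_{>x}:=I\cap(x,\infty)$, and similarly $I_{\ge x}$ and $I_{<x}$. Let $\tau_x$ be the hitting time of $x$, let $T_x:=\inf\{t\ge0\mid X_t\le x\}$ and let $\tau:=T_0$. Except in Appendix \ref{app:chain}, we work under the assumptions of \cite[Section 5]{NY}:
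\begin{itemize}
\item $(x,y)\mapsto\bE_x[\e^{-\tau_y}]$ is Borel, and $X$ has a reference measure $m$;
\item $\bP_x[\tau<\infty]=1$ for $x\in I$;
\item $\bP_x[\tau_y<\tau]>0$ for $x\in I_{>0}$ and $y\in(0,\ell)$ (irreducibility);
\item for $x<\ell$, the $\bP_x$-probability of entering $I_{\ge z}$ before $\tau$ tends to $0$ as $z\to\ell$.
\end{itemize}
A QSD is a distribution $\nu$ on $I_{>0}$ with $\bP_\nu[X_t\in\cdot\mid\tau>t]=\nu$ for all $t$. The set of QSDs is denoted by $\cQ$. The decay parameter
\[
\lambda_0:=\sup\{\lambda\ge0\mid\bE_x[\e^{\lambda\tau}]<\infty\}
\]
is finite and independent of $x\in I_{>0}$ (\cite[Proposition 5.1]{NY}).

We use the following properties of the scale functions. The function $W(x,y)\ge0$ is non-increasing in $x$. For $b<\ell$ the number $R_b:=\int_{(0,b]}W(0,u)m(du)$ is finite, and for $x\in I$ and $y\le b$
\begin{align}
W^{(q)}(x,y)=\sum_{n\ge0}q^nW^{\otimes(n+1)}(x,y),\qquad 0\le W^{\otimes(n+1)}(x,y)\le W(0,y)\frac{R_b^n}{n!} \label{series}
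\end{align}
(\cite[Propositions 3.2, 3.3 and Theorem 3.5]{NY}). For $q\ge0$, the potential measure of the killed process is
\begin{align}
\int_0^\infty\e^{-qt}\bP_x[X_t\in dy,\tau>t]dt=\bigl(\bE_x[\e^{-q\tau}]W^{(q)}(0,y)-W^{(q)}(x,y)\bigr)m(dy) \label{pot}
\end{align}
(\cite[Section 5]{NY}). In particular $r(x)=\bE_x[\tau]$. The boundary $\ell$ is called \emph{entrance} if $\sup r=\int_{(0,\ell)}W(0,u)m(du)$ is finite, and \emph{non-entrance} otherwise. In the latter case $\ell\notin I$.

\begin{Thm}[{\cite[Theorem 5.3, Lemma 5.12, Proposition 5.19]{NY}}]\label{thm:NY}
If $\lambda_0=0$, then $\cQ=\emptyset$. If $\ell$ is non-entrance and $\lambda_0>0$, then $\cQ=\{\nu_\lambda\}_{0<\lambda\le\lambda_0}$. If $\ell$ is entrance, then $\lambda_0>0$ and $\cQ=\{\nu_{\lambda_0}\}$, and for $0<x<y<\ell$ there is $\alpha>\lambda_0$ with $\bE_y[\e^{\alpha T_x}]<\infty$. For $\nu_\lambda\in\cQ$ we have $\bP_{\nu_\lambda}[\tau>t]=\e^{-\lambda t}$.
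\end{Thm}

\subsection{Passage times}

Under $\bP_z$ we have $X_{T_y}=y$ for $y\le z$, so $(T_y)_{y\le z}$ has independent increments. This process is almost surely continuous at each fixed $y$. Indeed, continuity from above follows from quasi-left continuity, and continuity from below holds because every $y>0$ is regular for $I_{<y}$ (\cite[Remark 2.3]{NY}). We note three consequences.
\begin{itemize}
\item The law of $T_x$ under $\bP_y$ is infinitely divisible (\cite[Theorem 9.1]{Sato}).
\item For $q\ge0$ the function $x\mapsto\bE_x[\e^{-q\tau}]$ is continuous on $I$.
\item If $\lambda_0>0$, then $r$ is finite, continuous and strictly increasing, and $\bE_y[T_x]=r(y)-r(x)$ for $x\le y$.
\end{itemize}

A law on $\bR$ is called \emph{lattice} if its characteristic function has modulus one at some $\theta\ne0$. We often use Khas'minskii's lemma: if the exit time $S$ from a set satisfies $\bE_u[S]\le D$ for all $u$ in the set, then
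\begin{align}
\bE_u[\e^{\alpha S}]\le(1-\alpha D)^{-1}\quad(0\le\alpha<1/D). \label{khas}
\end{align}
The symbols $C$ and $c$, possibly with primes, denote positive constants which may change from place to place.

\section{Existence of quasi-stationary distributions: An integral test}\label{sec:test}

\begin{Thm}\label{thm:test}
Let $B$ be given by \eqref{B}. Then $1/B\le\lambda_0\le55/B$. Consequently:
\begin{enumerate}
\item If $B=\infty$, then $\cQ=\emptyset$.
\item If $B<\infty$ and $\int_{(0,\ell)}W(0,u)m(du)=\infty$, then $\cQ=\{\nu_\lambda\}_{0<\lambda\le\lambda_0}$.
\item If $\int_{(0,\ell)}W(0,u)m(du)<\infty$, then $B<\infty$ and $\cQ=\{\nu_{\lambda_0}\}$.
\end{enumerate}
\end{Thm}

\begin{Rem}
The lower bound is the usual test function estimate. The content of the theorem is that the single family $\e^{cr}$ of test functions always suffices. We have not tried to optimize the constant $55$.
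\end{Rem}

The proof depends on the following Harnack inequality.

\begin{Lem}\label{lem:harnack}
Let $0<\lambda<\lambda_0$, $x<y$ and $w>0$, and suppose that $D:=r(y)-r(x)+w$ satisfies $\lambda D<1$. Then
\[
\bE_y[\e^{\lambda T_x}]\le\frac{1}{(1-\lambda D)(1-\e^{-(\lambda_0-\lambda)w})}.
\]
\end{Lem}

\begin{proof}
Put $h_\alpha(u):=\bE_u[\e^{\alpha\tau}]$ for $\alpha<\lambda_0$, so that $\bE_v[\e^{\alpha T_u}]=h_\alpha(v)/h_\alpha(u)$ for $u\le v$. Let $\sigma:=\inf\{t\mid r(X_t)\ge r(y)+w\}$. The strong Markov property gives
\begin{align}
h_\alpha(y)=h_\alpha(x)\bE_y[\e^{\alpha T_x},T_x<\sigma]+p(\alpha)h_\alpha(y), \label{cycle}
\end{align}
where
\[
p(\alpha):=\bE_y\Bigl[\e^{\alpha\sigma}\frac{h_\alpha(X_\sigma)}{h_\alpha(y)},\ \sigma<T_x\Bigr].
\]
In particular $p(\alpha)\le1$. If $r(u)\ge r(y)+w$, the convex function $\alpha\mapsto\log\bE_u[\e^{\alpha T_y}]$ has derivative at least $w$ on $[0,\lambda_0)$. Thus for $\lambda<\alpha<\lambda_0$
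\[
\frac{h_\lambda(u)}{h_\lambda(y)}\le\e^{-(\alpha-\lambda)w}\frac{h_\alpha(u)}{h_\alpha(y)},
\]
whence $p(\lambda)\le\e^{-(\alpha-\lambda)w}p(\alpha)\le\e^{-(\alpha-\lambda)w}$. Letting $\alpha\uparrow\lambda_0$ we get $p(\lambda)\le\e^{-(\lambda_0-\lambda)w}$.

For $r(x)<r(u)<r(y)+w$ we have $\bE_u[T_x\wedge\sigma]\le r(u)-r(x)\le D$. By \eqref{khas}, $\bE_y[\e^{\lambda T_x},T_x<\sigma]\le(1-\lambda D)^{-1}$. Now the assertion follows from \eqref{cycle} with $\alpha=\lambda$.
\end{proof}

By cutting $[x,y]$ into short pieces we obtain the following.

\begin{Cor}\label{cor:harnack}
For $0<\alpha<\lambda_0$ and $d>0$, the expectations $\bE_y[\e^{\alpha T_x}]$ are bounded over all $x<y$ with $r(y)-r(x)\le d$.
\end{Cor}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $Gf(x):=\bE_x[\int_0^\tau f(X_t)dt]$. By \eqref{pot}, $B=\inf_c\sup_x\e^{-cr(x)}G(\e^{cr})(x)$. If $G(\e^{cr})\le b\,\e^{cr}$, then Kac's moment formula gives $\bE_x[\tau^n]=n!\,G^n1(x)\le n!\,b^n\e^{cr(x)}$, so $\lambda_0\ge1/b$. This proves $\lambda_0\ge1/B$.

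For the upper bound we may suppose $\lambda_0>0$. Put $\lambda:=\lambda_0/4$. If $0<r(y)-r(x)\le1/\lambda_0$, Lemma \ref{lem:harnack} with $w=3/(2\lambda_0)$ yields
\[
\bE_y[\e^{\lambda T_x}]\le\tfrac83(1-\e^{-9/8})^{-1}<4.
\]
Jensen's inequality gives $\e^{\lambda(r(u)-r(x))}\le\bE_u[\e^{\lambda T_x}]$ for $u\ge x$. Hence, by the Markov property,
\begin{align}
\bE_y\Bigl[\int_0^{T_x}\e^{\lambda r(X_t)}dt\Bigr]\le\e^{\lambda r(x)}\bE_y\Bigl[\int_0^{T_x}\e^{\lambda(T_x-t)}dt\Bigr]\le\frac{12}{\lambda_0}\e^{\lambda r(x)}. \label{cell}
\end{align}
Given $z\in I_{>0}$, define $z=z_0>z_1>\dots>z_n=0$ by $r(z_k)=\max\{r(z)-k/\lambda_0,0\}$. Summing \eqref{cell} over the passages from $z_{k-1}$ to $z_k$, we get
\[
G(\e^{\lambda r})(z)\le\frac{12}{\lambda_0}\sum_{k\ge0}\e^{\lambda r(z)-k/4}\le\frac{55}{\lambda_0}\e^{\lambda r(z)}.
\]
Thus $B\le55/\lambda_0$. The assertions (i)--(iii) follow from the two bounds and Theorem \ref{thm:NY}.
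\end{proof}

\section{Domains of attraction: General case}\label{sec:general}

For a distribution $\mu$ on $I_{>0}$ we write
\[
\bF(t):=\bP_\mu[\tau>t]\quad(t\in\bR),\qquad\mu_t:=\bP_\mu[X_t\in\cdot\mid\tau>t].
\]
Irreducibility ensures that $\bF>0$. For $\nu_\lambda\in\cQ$, let $\cD(\nu_\lambda)$ be the set of $\mu$ such that $\mu_t\to\nu_\lambda$ weakly.

\begin{Thm}[{cf.\ \cite[Theorem 1.1]{Yunif}}]\label{thm:general}
Let $\mu$ be a distribution on $I_{>0}$.
\begin{enumerate}
\item If \eqref{ratio} holds for some $\lambda>0$, then $\nu_\lambda\in\cQ$ and $\mu\in\cD(\nu_\lambda)$.
\item If $\mu_t$ converges weakly to a distribution $\nu$ on $I_{>0}$, then \eqref{ratio} holds for some $\lambda>0$, and $\nu=\nu_\lambda$.
\end{enumerate}
\end{Thm}

The idea is that, below a fixed level, the law of $X_t$ is obtained from the law of $\tau$ by a differential operator in $t$ of infinite order, which acts well on Gaussian functions. Put $p_t(f):=\bE_\mu[f(X_t),\tau>t]$ for $t\ge0$ and $p_t(f):=0$ for $t<0$. We write $\widehat\phi(q):=\int_\bR\e^{-qt}\phi(t)dt$.

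\begin{Lem}\label{lem:gauss}
Let $f$ be the indicator of $(0,b]$ with $b<\ell$, and let $\phi$ be a Gaussian density. There are continuous functions $\phi_1,\phi_2$, both bounded in modulus by $C\e^{-ct^2}$, such that
\[
\widehat{\phi_1}(q)=\widehat\phi(q)\int_{(0,b]}W^{(q)}(0,u)m(du)\quad(q\in\bR)
\]
and
\begin{align}
\int_\bR\phi(t-s)p_s(f)ds=\bE_\mu[\phi_1(t-\tau)]-\phi_2(t)\quad(t\in\bR). \label{gauss}
\end{align}
\end{Lem}

\begin{proof}
Define
\[
A_1(q):=\int_{(0,b]}W^{(q)}(0,u)m(du),\qquad A_2(q):=\int\mu(dx)\int_{(0,b]}W^{(q)}(x,u)m(du).
\]
By \eqref{series}, $A_i(q)=\sum_na_{i,n}q^n$ with $0\le a_{i,n}\le R_b^{n+1}/n!$. Set $\phi_i:=\sum_na_{i,n}\phi^{(n)}$. Cauchy's estimate on the circle of radius $2R_b$ about $t$ gives
\[
\sum_n|a_{i,n}\phi^{(n)}(t)|\le2R_b\max_{|z-t|=2R_b}|\phi(z)|\le C\e^{-ct^2}.
\]
So we may integrate term by term, and $\widehat{\phi_i}=A_i\widehat\phi$. By \eqref{pot}, for $q>0$ the Laplace transform of $p_\cdot(f)$ is $\bE_\mu[\e^{-q\tau}]A_1(q)-A_2(q)$. The two sides of \eqref{gauss} are therefore continuous functions with the same absolutely convergent bilateral Laplace transform on $q>0$, and they coincide.
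\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) By \eqref{ratio}, $\log\bF(t)\sim-\lambda t$. Thus $\bE_\mu[\e^{\alpha\tau}]<\infty$ for $\alpha<\lambda$, and $\lambda\le\lambda_0$. If $\ell$ is entrance, Corollary \ref{cor:harnack} shows that $\sup_x\bE_x[\e^{\alpha\tau}]<\infty$ for $\alpha<\lambda_0$, which forces $\lambda=\lambda_0$. In both cases $\nu_\lambda\in\cQ$ by Theorem \ref{thm:NY}.

The ratio $\bF(t-1)/\bF(t)$ is bounded on $\bR$, say by $C_0\ge1$. Hence
\begin{align}
\bF(t+v)/\bF(t)\le C_0^{|v|+1}\quad(t,v\in\bR). \label{potter}
\end{align}
By \eqref{ratio}, the measures $\bP_\mu[\tau-t\in dv]/\bF(t)$ converge vaguely to $\lambda\e^{-\lambda v}dv$ on $\bR$. Divide \eqref{gauss} by $\bF(t)$ and let $t\to\infty$. By \eqref{potter} and the Gaussian decay of $\phi_1$ and $\phi_2$, the right-hand side tends to $\lambda\widehat{\phi_1}(-\lambda)=\widehat\phi(-\lambda)\nu_\lambda(f)$. Reflecting $\phi$, we have shown that
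\begin{align}
\lim_{t\to\infty}\int_\bR\phi(v)\frac{p_{t+v}(f)}{\bF(t)}dv=\nu_\lambda(f)\int_\bR\phi(v)\e^{-\lambda v}dv \label{smooth}
\end{align}
for every Gaussian density $\phi$ and $f=1_{(0,b]}$. By dominated convergence \eqref{smooth} also holds for $f=1$, and hence for $f=1_{I_{>b}}$. The Gaussian densities span a dense subspace of $L^1(\bR,C_0^{|v|}dv)$. Thus, by \eqref{potter}, we may also take for $\phi$ the indicator of a bounded interval.

It remains to remove the smoothing. Put $U_b(t):=p_t(1_{I_{>b}})$. Since $X$ has no negative jumps, for $0<a<b<\ell$, $t\ge0$ and $0\le v\le\delta$
\[
U_a(t+v)\ge U_b(t)\,\bP_b[T_a>\delta],
\]
and $\bP_b[T_a>\delta]\to1$ as $\delta\to0$. Average this inequality over $v\in[0,\delta]$, first as it stands and then with $t$ replaced by $t-v$. Using \eqref{smooth} and letting $\delta\to0$, we obtain
\[
\limsup_{t\to\infty}\mu_t(I_{>b})\le\nu_\lambda(I_{>a}),\qquad\liminf_{t\to\infty}\mu_t(I_{>a})\ge\nu_\lambda(I_{>b}).
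\]
As $a<b$ are arbitrary, $\mu_t\to\nu_\lambda$ weakly.

(ii) Since $x\mapsto\bE_x[\e^{-q\tau}]$ is bounded and continuous, the law of $\tau$ under $\bP_{\mu_t}$ converges weakly to its law under $\bP_\nu$. That is, $\bF(t+s)/\bF(t)\to g(s):=\bP_\nu[\tau>s]$ at the continuity points $s>0$ of $g$. Hence $g(s+s')=g(s)g(s')$ when $s$, $s'$ and $s+s'$ are continuity points, and then for all $s,s'\ge0$ by right-continuity. As $g(0)=1$ and $g(\infty)=0$, we have $g(s)=\e^{-\lambda s}$ with $\lambda\in(0,\infty)$. So \eqref{ratio} holds, and $\nu=\nu_\lambda$ by (i).
\end{proof}

\section{Domains of attraction: Non-minimal case}\label{sec:nonmin}

In this section $\ell$ is non-entrance and $0<\lambda<\lambda_0$. We consider the following condition on the initial distribution:
\begin{align}
\log\mu(I_{\ge x})\sim-\log\bE_x[\e^{\lambda\tau}]\quad(x\to\ell). \label{tail}
\end{align}
We also consider two conditions on the process:
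\begin{align*}
\mathrm{(V)}:&\quad\liminf_{x\to\ell}\frac{\Var_x(\tau)}{\bE_x[\tau]}>0,\\
\mathrm{(N)}_\lambda:&\quad\lim_{x\to\ell}\frac{\bE_x[\e^{(\lambda+i\theta)\tau}]}{\bE_x[\e^{\lambda\tau}]}=0\quad\text{for every real }\theta\ne0.
\end{align*}

\begin{Thm}\label{thm:nonmin}
\begin{enumerate}
\item Every $\mu\in\cD(\nu_\lambda)$ satisfies \eqref{tail}.
\item The set $\cD(\nu_\lambda)$ consists of all $\mu$ satisfying \eqref{tail} if and only if $\mathrm{(V)}$ and $\mathrm{(N)}_\lambda$ hold.
\end{enumerate}
\end{Thm}

\begin{Rem}
By (i), $\nu_\lambda$ itself satisfies \eqref{tail}. So \eqref{tail} means that $\log\mu(I_{\ge x})\sim\log\nu_\lambda(I_{\ge x})$. For Brownian motion with negative drift both (V) and $\mathrm{(N)}_\lambda$ hold. For the Ornstein--Uhlenbeck process $\Var_x(\tau)$ is bounded, and therefore the regular variation assumed in \cite{LS} cannot be weakened to logarithmic asymptotics.
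\end{Rem}

The theorem follows from Lemma \ref{lem:tail} and Propositions \ref{prop:suff} and \ref{prop:nec} below, together with Theorem \ref{thm:general}.

Define $a_n\in I$ by $r(a_n)=n$. Let $\xi_1,\xi_2,\dots$ be independent, with $\xi_k$ distributed as $T_{a_{k-1}}$ under $\bP_{a_k}$. Then $S_n:=\xi_1+\dots+\xi_n$ is distributed as $\tau$ under $\bP_{a_n}$. Put
\[
K_n(\alpha):=\log\bE[\e^{\alpha S_n}],\qquad\gamma:=(\lambda_0-\lambda)/2.
\]
We have $\bE[\xi_k]=1$, and $\sup_k\bE[\e^{\alpha\xi_k}]<\infty$ for all $\alpha<\lambda_0$ by Corollary \ref{cor:harnack}. Hence there is $C_1$ such that for $\alpha\in[0,\lambda+\gamma]$ and all $n$
\begin{align}
1\le K_{n+1}'(\alpha)-K_n'(\alpha)\le C_1,\qquad K_n(\alpha)\le C_1n,\qquad0\le K_n''(\alpha)\le C_1n. \label{cum}
\end{align}
We denote by $\tilde\bP$ the law under which each $\xi_k$ is tilted by $\e^{\lambda\xi_k}$. Under $\tilde\bP$ the sum $S_n$ has mean $K_n'(\lambda)$ and variance at most $C_1n$.

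The next two lemmas are proved in Appendix \ref{app:proofs}.

\begin{Lem}\label{lem:tail}
The condition \eqref{tail} is equivalent to
\begin{align}
\log\bF(t)\sim-\lambda t\quad(t\to\infty). \label{rate}
\end{align}
\end{Lem}

Since \eqref{ratio} implies \eqref{rate}, this gives Theorem \ref{thm:nonmin} (i). The second lemma concerns arbitrary independent random variables and holds for every $\lambda>0$. It combines the argument of Kingman and Orey \cite{KO} with the extraction of Bernoulli parts (see, e.g., \cite{McD}).

\begin{Lem}[{cf.\ \cite{KO}}]\label{lem:switch}
Let $R,\zeta_1,\dots,\zeta_n$ be independent and non-negative with $\bE[\e^{\lambda\zeta_i}]\le H$, and put $S:=R+\sum_i\zeta_i$. Let $\zeta_i'$ be an independent copy of $\zeta_i$. Suppose that $s\in\bR$, $\eta>0$ and
\[
\sum_i\bP[\zeta_i'-\zeta_i\in(s,s+\eta)]\ge\Gamma>0.
\]
Then for $\eps\in(0,1)$, $\alpha\in(0,\lambda]$ and $t\in\bR$, with $\delta:=\eps^2/(36H^2)$,
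\[
\bP[S>t-s]\le\e^{\alpha(s+\eta)}\Bigl((1+\eps)\bP[S>t]+9\e^{-\delta\Gamma-\alpha t}\bE[\e^{\alpha S}]\Bigr).
\]
\end{Lem}

\begin{Prop}\label{prop:suff}
Under $\mathrm{(V)}$ and $\mathrm{(N)}_\lambda$, the condition \eqref{rate} implies \eqref{ratio}.
\end{Prop}

\begin{proof}
For $N\ge0$ put $u_N(t):=\e^{\lambda t}\bP_\mu[X_0\ge a_N,T_{a_N}>t]$, and let $u:=u_0$. Then $u_N\le u$, and $u(t)=\e^{o(t)}$ as $t\to\infty$. Let $t_j\to\infty$. It suffices to find a subsequence along which $u(t_j+y)/u(t_j)\to1$ for every $y$.

\emph{Step 1: an approximate period.} Put $n_j:=\lfloor\gamma t_j/(4C_1)\rfloor$. By \eqref{cum} and Chebyshev's inequality,
\begin{align}
\e^{\lambda t}\bP[S_{n_j}>t]\le\e^{-\gamma t_j/12}\quad(t\ge t_j/3). \label{low}
\end{align}
Let $\xi_k'$ be an independent copy of $\xi_k$, and let $\rho_j$ be the average of the laws of $\xi_k'-\xi_k$ over $k\le n_j$. The fourth moments of $\rho_j$ are bounded, and by (V) the second moments are bounded away from zero. Along a subsequence, $\rho_j$ therefore converges to a symmetric law other than $\delta_0$. Fix $\omega>0$ in its support.

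Let $N\ge0$, $\eta\in(0,\omega/2)$ and $s\in\{\omega-\eta,-\omega-\eta\}$. We claim that there is $\delta'>0$ such that for all large $j$
\begin{align}
u_N(t-s)\le\e^{3\lambda\eta}u_N(t)+\e^{-\delta't_j}\quad(t_j/2\le t\le2t_j). \label{period}
\end{align}
The starting points below $a_{n_j}$ are taken care of by \eqref{low}. Given $X_0\ge a_{n_j}$, the time $T_{a_N}$ is distributed as the independent sum of $T_{a_{n_j}}$ and the $\xi_k$ with $N<k\le n_j$. By the choice of $\omega$, Lemma \ref{lem:switch} applies to this sum with the interval $(s,s+2\eta)$, with $H=\sup_k\bE[\e^{\lambda\xi_k}]$ and with $\Gamma=ct_j$, where $c>0$ does not depend on $j$. Choose $\eps$ with $1+\eps\le\e^{\lambda\eta/2}$. Then choose $\alpha<\lambda$ so close to $\lambda$ that $(\lambda-\alpha)|s|\le\lambda\eta/2$ and $\lambda-\alpha\le\delta c/4$. Since $\bE_\mu[\e^{\alpha\tau}]<\infty$, the lemma gives \eqref{period}.

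\emph{Step 2: domination.} Take $N=0$ and $s=\omega-\eta$, with $\eta$ so small that $3\lambda\eta\le\gamma s$. Iterating \eqref{period} gives $u(t_j-ks)\le2\e^{\gamma ks}u(t_j)$ for $ks\le t_j/2$ and large $j$. Recall that $\e^{-\lambda t}u(t)$ is non-increasing and that $\sup_{t\le t_j}u(t)/u(t_j)=\e^{o(t_j)}$. It follows that for large $j$
\begin{align}
u(t_j-y)\le C\e^{\gamma y}u(t_j),\qquad u(t_j+y)\le\e^{\lambda y}u(t_j)\qquad(y\ge0). \label{dom}
\end{align}

\emph{Step 3: the limit.} By Helly's theorem and a diagonal argument, we may assume that $u_N(t_j+y)/u(t_j)\to v_N(y)$ for all $N$ and $y$, where $\e^{-\lambda y}v_N(y)$ is non-increasing. From \eqref{period} we get
\[
v_N(y-\omega+\eta)\le\e^{3\lambda\eta}v_N(y),\qquad v_N(y+\omega+\eta)\le\e^{3\lambda\eta}v_N(y).
\]
Letting $\eta\to0$, we see that $v_N(y+\omega)=v_N(y)$ outside a countable set.

The strong Markov property at $T_{a_N}$ gives, for fixed $N$,
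\[
u(t)=\e^{K_N(\lambda)}\tilde\bE[u_N(t-S_N)]+O(\e^{-\gamma t}),
\]
where the error comes from the starting points below $a_N$. Since $\tilde\bE[\e^{\gamma S_N}]<\infty$, \eqref{dom} allows us to pass to the limit:
\[
v_0(y)=\e^{K_N(\lambda)}\tilde\bE[v_N(y-S_N)].
\]
Let $c_k(v)$ be the $k$-th Fourier coefficient of an $\omega$-periodic function $v$. As $v_N\ge0$,
\[
|c_k(v_0)|\le\e^{K_N(\lambda)}c_0(v_N)\bigl|\tilde\bE[\e^{2\pi ikS_N/\omega}]\bigr|=c_0(v_0)\bigl|\tilde\bE[\e^{2\pi ikS_N/\omega}]\bigr|.
\]
For $k\ne0$ the right-hand side tends to $0$ as $N\to\infty$, by $\mathrm{(N)}_\lambda$. Hence $v_0$ is almost everywhere constant. Since $\e^{-\lambda y}v_0(y)$ is monotone and $v_0(0)=1$, we conclude that $v_0\equiv1$.
\end{proof}

\begin{Prop}\label{prop:nec}
If $\mathrm{(V)}$ or $\mathrm{(N)}_\lambda$ fails, there is $\mu$ which satisfies \eqref{rate} but not \eqref{ratio}.
\end{Prop}

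\begin{proof}
Put $V_n:=\max_{[\lambda,\lambda+\gamma]}K_n''$. For every $A>0$,
\[
V_n\le\e^{(\lambda+\gamma)A}\Var(S_n)+n\sup_k\bE[(\xi_k-1)^2\e^{(\lambda+\gamma)\xi_k},\xi_k>A],
\]
and the supremum tends to $0$ as $A\to\infty$. So if (V) fails, then $V_n=o(n)$ along a sequence of integers, and along it we put $L_n:=\max\{n^{2/3},\gamma V_n\}$. If (V) holds but $\mathrm{(N)}_\lambda$ fails, we put $L_n:=n^{2/3}$. In both cases $L_n=o(n)$. Set
\[
D_n:=\e^{\gamma L_n},\qquad t_n:=K_n'(\lambda),\qquad f_n(t):=\e^{\lambda t-K_n(\lambda)}\bP[S_n>t].
\]
Then $\lambda f_n$ is the density under $\tilde\bP$ of $S_n$ minus an independent exponential variable with rate $\lambda$. By Chebyshev's inequality its mass outside $J_n:=[t_n-L_n,t_n+L_n]$ tends to $0$.

Let $\mu$ be the normalization of
\[
\nu_\lambda+\sum_{n\in\mathcal N}D_n\e^{-K_n(\lambda)}\delta_{a_n},
\]
where $\mathcal N$ is an infinite subset of our sequence. We have $\bF(t)\ge c\,\e^{-\lambda t}$, and $\bE_\mu[\e^{\alpha\tau}]<\infty$ for $\alpha<\lambda$ by \eqref{cum}. So \eqref{rate} holds. For $t\ge0$, the function $\e^{\lambda t}\bF(t)$ is a constant multiple of $u(t):=1+\sum_{n\in\mathcal N}D_nf_n(t)$. Each $f_n$ vanishes at infinity, and $D_nf_n\to0$ locally uniformly as $n\to\infty$. Thus we can take $\mathcal N$ so sparse that
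\begin{align}
1\le u(t)-D_nf_n(t)\le2\quad(n\in\mathcal N,\ |t-t_n|\le2L_n). \label{sparse}
\end{align}
Suppose that \eqref{ratio} holds. Then $u(t+s)/u(t)\to1$ locally uniformly in $s$. In what follows $n\to\infty$ in $\mathcal N$.

Assume that (V) fails. At some point of $J_n$ we have $u\ge D_nf_n\ge\e^{\gamma L_n}/(4\lambda L_n)$. On the other hand,
\[
f_n(t_n+2L_n)\le\tilde\bP[S_n>t_n+2L_n]\le\e^{-2\gamma L_n+\gamma^2V_n/2}\le1/D_n,
\]
so $u(t_n+2L_n)\le3$. Thus $\log u$ changes by at least $(\gamma-o(1))L_n$ within a distance $3L_n$, which is a contradiction.

Assume that (V) holds and $\mathrm{(N)}_\lambda$ fails at $\theta$. The modulus of the ratio in $\mathrm{(N)}_\lambda$ is non-increasing in $x$, so $|\tilde\bE[\e^{i\theta S_n}]|\ge c$ for all $n$. With $s:=\pi/\theta$,
\[
\int_\bR|f_n(t+s)-f_n(t)|dt\ge2\Bigl|\int_\bR\e^{i\theta t}f_n(t)dt\Bigr|\ge\frac{2c}{|\lambda+i\theta|}.
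\]
But \eqref{sparse} gives $|f_n(t+s)-f_n(t)|\le o(1)f_n(t)+2/D_n$ on $J_n$. Since $L_n/D_n\to0$ and the integral outside $J_n$ tends to $0$, the left-hand side tends to $0$. This is again a contradiction.
\end{proof}

\section{Yaglom limit}\label{sec:yaglom}

In this section $\lambda_0>0$. If $\tau$ is lattice under $\bP_x$ for one $x\in(0,\ell)$, then it is so for every $y\in(0,\ell)$. Indeed, on the event $\{\tau_y<\tau\}$, which has positive probability, $\tau$ is the sum of $\tau_y$ and an independent lifetime started from $y$. In this case we say that $X$ is \emph{lattice}. Then $\bP_x[\tau>t]$ is constant between consecutive points of a lattice, and by Theorem \ref{thm:general} no $x\in(0,\ell)$ has a Yaglom limit. In the entrance case this is the only obstruction.

\begin{Thm}\label{thm:entrance}
Suppose that $\ell$ is entrance. Then $\cD(\nu_{\lambda_0})$ contains all distributions on $I_{>0}$ if and only if $X$ is not lattice.
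\end{Thm}

In the non-entrance case there are further obstructions.

\begin{Prop}\label{prop:counter}
There is a process satisfying the assumptions of Section \ref{sec:pre} which is not lattice and has $\lambda_0=1$, but for which the laws $\bP_1[X_t\in\cdot\mid\tau>t]$, $t\ge0$, are not tight.
\end{Prop}

They disappear under the following uniform non-lattice condition:
\[
\mathrm{(U)}:\quad\sup_{r(y)-r(x)=d}\bigl|\bE_y[\e^{i\theta T_x}]\bigr|<1\quad\text{for every $d\in(0,\sup r)$ and $\theta\ne0$.}
\]

\begin{Thm}\label{thm:yaglom}
Under $\mathrm{(U)}$,
\[
\cD(\nu_{\lambda_0})=\{\mu\mid\bE_\mu[\e^{\alpha\tau}]<\infty\ \text{for every $\alpha<\lambda_0$}\}.
\]
In particular $\bP_x[X_t\in\cdot\mid\tau>t]\to\nu_{\lambda_0}$ weakly for every $x\in I_{>0}$.
\end{Thm}

\begin{Cor}\label{cor:levy}
Let $X$ be a spectrally positive L\'evy process with non-monotone paths, killed at $0$. Suppose that $\lambda_0>0$ and that the law of $X_1-X_0$ is not lattice. Define $\beta(\lambda)$ by $\bE_x[\e^{\lambda\tau}]=\e^{\beta(\lambda)x}$ for $\lambda<\lambda_0$, and put $\beta_0:=\beta(\lambda_0-)$. Then
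\begin{align*}
\cD(\nu_\lambda)&=\Bigl\{\mu\Bigm|\lim_{x\to\infty}x^{-1}\log\mu[x,\infty)=-\beta(\lambda)\Bigr\}\quad(0<\lambda<\lambda_0),\\
\cD(\nu_{\lambda_0})&=\Bigl\{\mu\Bigm|\limsup_{x\to\infty}x^{-1}\log\mu[x,\infty)\le-\beta_0\Bigr\}.
\end{align*}
\end{Cor}

\begin{Rem}
The condition (U) is sufficient but not necessary, as Theorem \ref{thm:entrance} shows. In the non-entrance case we have no necessary and sufficient condition for the existence of the Yaglom limit other than \eqref{ratio}.
\end{Rem}

\subsection{The entrance boundary case}

\begin{proof}[Proof of Theorem \ref{thm:entrance}]
Suppose that $X$ is not lattice. Take $0<b<a<\ell$ with $\lambda_0r(a)<1$, and let $\sigma$ be the first visit to $b$ after the first entrance into $I_{\ge a}$. Take $z\in(b,\ell)$ with $\lambda_0(\sup r-r(z))<1$. By \eqref{khas}, the exit time from $(0,a)$ and the time $T_z$ have exponential moments of some order larger than $\lambda_0$, uniformly in the starting point. By Theorem \ref{thm:NY} the same is true of the passage from $z$ to $b$. Hence there is $\alpha>\lambda_0$ with
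\begin{align}
\sup_x\bE_x[\e^{\alpha(\sigma\wedge\tau)}]<\infty. \label{gap}
\end{align}
Put $\kappa(ds):=\bP_b[\sigma\in ds,\sigma<\tau]$. For $0\le\beta\le\alpha$, summing a geometric series shows that $\bE_b[\e^{\beta\tau}]<\infty$ if and only if $\int\e^{\beta s}\kappa(ds)<1$. Thus $\e^{\lambda_0s}\kappa(ds)$ is a probability measure with finite mean.

Suppose that $\kappa$ is carried by $\omega\bZ$ for some $\omega>0$. Start from $b$, and for $x\in(0,b)$ consider the time $T_x+\sigma\circ\theta_{T_x}$. On the event that it precedes $\tau$, which has positive probability, it is one of the iterates of $\sigma$ and so lies in $\omega\bZ$. This event and the second summand are independent of $T_x$. Hence $|\bE_b[\e^{2\pi iT_x/\omega}]|=1$. Letting $x\to0$, we find that $X$ is lattice, contrary to our assumption.

For every $\mu$ we have
\begin{align}
\bF(t)=\bP_\mu[\sigma\wedge\tau>t]+\int_{[0,t]}\bP_b[\tau>t-s]\,\bP_\mu[\sigma\in ds,\sigma<\tau]. \label{renewal}
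\end{align}
For $\mu=\delta_b$ this is a renewal equation. By \eqref{gap} the function $\e^{\lambda_0t}\bP_b[\sigma\wedge\tau>t]$ is directly Riemann integrable. The key renewal theorem \cite[Section XI.1]{Feller} shows that $\e^{\lambda_0t}\bP_b[\tau>t]$ has a positive finite limit. By \eqref{gap}, \eqref{renewal} and dominated convergence, so does $\e^{\lambda_0t}\bF(t)$ for every $\mu$. Now apply Theorem \ref{thm:general}.
\end{proof}

\subsection{A counterexample}

The construction uses lacunary jumps, as in Dyson's counterexample to the strong ratio limit property of Markov chains (see \cite[Section I.10]{Chung}).

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $X$ move on $[0,\infty)$ with velocity $-1$ until it reaches $0$. While in $(0,1)$, let it jump at the constant rate $\log(8/7)$ to an independent position $Y$. Here $\bP[Y=y_n]=c_n$, where $1=y_1<y_2<\cdots$ with $y_n\ge n^2$ are to be chosen, $c_n:=2^{-n}\e^{-y_n}$ for $n\ge2$, and $c_1:=1-\sum_{n\ge2}c_n$. This piecewise deterministic process satisfies our assumptions, with a reference measure equal to Lebesgue measure on $(0,\infty)$. It is not lattice, because the law of $\tau$ has an absolutely continuous part.

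Under $\bP_1$, the number $N$ of jumps satisfies $\bP_1[N\ge k]=8^{-k}$ and is independent of the landing points $Y_1,Y_2,\dots$. We have $\tau\le1+\sum_{i\le N}Y_i$, and $\tau>Y_1$ on $\{N\ge1\}$. Since $\bE[\e^Y]<4$ and $\bE[\e^{\lambda Y}]=\infty$ for $\lambda>1$, we get $\lambda_0=1$.

For $n\ge2$ define $\eps_n$ by $\e^{\eps_ny_{n-1}}=3/2$. Then $\frac18\bE[\e^{(1+\eps_n)Y},Y<y_n]\le\frac34$, and so
\[
\bE_1[\e^{(1+\eps_n)\tau},\ Y_i<y_n\text{ for all }i\le N]\le4\e^2.
\]
The probability that $Y_i\ge y_n$ for some $i\le N$ is at most $\bE_1[N]\cdot2c_n\le c_n$. Choosing $y_n$ large enough given $y_{n-1}$, we obtain
\[
\bP_1[\tau>y_n-n]\le c_n+4\e^2\e^{-(1+\eps_n)(y_n-n)}\le2c_n,\qquad\bP_1[\tau>y_n]\ge c_n/8.
\]
Thus, given survival up to time $y_n-n$, the remaining lifetime exceeds $n$ with probability at least $1/16$. Since $\bP_x[\tau>n]\to0$ uniformly for bounded $x$, the conditional laws are not tight.
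\end{proof}

\subsection{The uniformly non-lattice case}

We need a lower bound, which is proved in Appendix \ref{app:proofs} and does not use (U).

\begin{Lem}\label{lem:lower}
For every $\mu$, $\liminf_{t\to\infty}t^{-1}\log\bF(t)\ge-\lambda_0$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{thm:yaglom}]
The moment condition is necessary by Theorem \ref{thm:general}. Suppose that it holds. By Lemma \ref{lem:lower}, $\bF(t)=\e^{-\lambda_0t+o(t)}$. We shall show that for all $s\in\bR$ and $\eta>0$
\begin{align}
\limsup_{t\to\infty}\bF(t-s)/\bF(t)\le\e^{\lambda_0(s+\eta)}. \label{goal}
\end{align}
Applied to $s$ and $-s$, this gives \eqref{ratio} with $\lambda=\lambda_0$. The plan is to find, inside a path which survives until time $t$, of the order of $t$ conditionally independent passage times.

Put $d:=1/(8\lambda_0)$, which is less than $\sup r$ by \eqref{khas}. For $y\in I$ define $y^-$ by $r(y^-)=\max\{r(y)-d,0\}$. For $r(y)>d$, let $\pi_y$ be the law of $T_{y^-}$ under $\bP_y$.

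\emph{Step 1: uniformity.} There are $p>0$ and $M\ge4d$ such that
\begin{align}
\pi_y\otimes\pi_y\{(v,v')\mid v,v'<M,\ v'-v\in(s,s+\eta)\}\ge p\quad(r(y)>d). \label{unif}
\end{align}
Indeed, the laws $\pi_y$ have mean $d$ and are therefore tight. Any weak limit $\pi$ of them is infinitely divisible, and is non-lattice by (U). The support of its L\'evy measure thus generates a dense subgroup of $\bR$. The symmetrization of $\pi$ is the convolution of a compound Poisson law, which carries the jumps of size larger than $\eps$, and a law which tends to $\delta_0$ as $\eps\to0$. So its support contains this subgroup, and it charges $(s,s+\eta)$. If \eqref{unif} failed for all $p$ and $M$, the portmanteau theorem would contradict this for some limit $\pi$.

\emph{Step 2: trials.} Take a Poisson process of rate one independent of $X$. Each Poisson point before $\tau$ starts a \emph{trial}, unless a trial is already running. A trial started at the position $y$ ends when $X$ reaches $y^-$, or after time $M$ if this comes first. It is \emph{successful} if $r(y)>d$ and $y^-$ is reached. Let $N$ be the number of successful trials.

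Let $\mathcal G$ be the $\sigma$-field generated by the initial and final positions and the outcomes of all trials, the durations of the unsuccessful ones, and the lengths of the intervals of $[0,\tau]$ not covered by trials. The final position of a successful trial is determined by its initial position. Hence, by the strong Markov property, given $\mathcal G$ the durations $\zeta_1,\dots,\zeta_N$ of the successful trials are independent, each with a law of the form $\pi_y(\cdot\mid[0,M])$. Moreover $\tau-\sum_i\zeta_i$ is $\mathcal G$-measurable.

\emph{Step 3: there are many successes.} We claim that for some $c,c'>0$ and all large $t$
\begin{align}
\bP_\mu[\tau>t,N\le ct]\le\e^{-(\lambda_0+c')t}. \label{many}
\end{align}
Call a time $v<\tau$ \emph{slow} if $X$ does not reach $(X_v)^-$ by time $v+4d$. Call it \emph{good} if it is not slow and $r(X_v)>d$. A trial started at a good time is successful. Given the past, a fixed time is slow with probability at most $1/4$, by Markov's inequality.

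Put $n:=\lfloor t/(4d)\rfloor-1$. For $v\in[0,4d)$, let $Z_v$ be the number of slow times among $v+4dk$, $0\le k<n$. Successive conditioning gives $\bE_\mu[9^{Z_v}]\le3^n$. By Jensen's inequality the same bound holds for the average $Z$ of $Z_v$ over $v$. Thus
\[
\bP_\mu[Z\ge3n/4]\le3^{-n/2}=O(3^{-\lambda_0t}).
\]
The slow times in $[0,4dn)$ have Lebesgue measure $4dZ$. On $\{\tau>t\}$ every other time in this interval is good. So on $\{\tau>t,Z<3n/4\}$ the good times have measure at least $dn\ge t/5$.

Now condition on such a path, and let $\Delta_i:=[iM,(i+1)M)$. Let $E_i$, $i\ge1$, be the event that there is no Poisson point in $\Delta_{i-1}$, there is exactly one in $\Delta_i$, and this point is good. On $E_i$ a successful trial starts in $\Delta_i$. The probability of $E_i$ is $\e^{-2M}$ times the measure of the good times in $\Delta_i$, and the $E_i$ with $i$ of a given parity are independent. For one of the two parities their probabilities add up to at least $2ct$, where $c:=\e^{-2M}/24$. By Chernoff's bound, the conditional probability of $\{N\le ct\}$ is at most $\e^{-ct/4}$. Therefore the left-hand side of \eqref{many} is at most $\e^{-ct/4}\bF(t)+O(3^{-\lambda_0t})$. As $\log3>1$, this proves \eqref{many}.

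\emph{Step 4: conclusion.} By \eqref{many}, $\bP_\mu[\tau>t-s,N\le ct/2]=o(\bF(t))$. On $\{N>ct/2\}$ apply Lemma \ref{lem:switch} conditionally on $\mathcal G$, with $\lambda=\lambda_0$, $H=\e^{\lambda_0M}$ and $\Gamma=pct/2$, as \eqref{unif} permits. Taking expectations, we get for $\alpha\in(0,\lambda_0)$
\[
\bF(t-s)\le\e^{\alpha(s+\eta)}\Bigl((1+\eps)\bF(t)+9\e^{-\delta pct/2-\alpha t}\bE_\mu[\e^{\alpha\tau}]\Bigr)+o(\bF(t)).
\]
If $\lambda_0-\alpha<\delta pc/2$, the second term in the parentheses is $o(\bF(t))$. Letting $t\to\infty$, then $\alpha\uparrow\lambda_0$ and finally $\eps\to0$, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:levy}]
The passage times of $X$ form a subordinator. Its Laplace exponent $\Phi$ satisfies $\psi(\Phi(q))=q$ for $\mathop{\rm Re}q\ge0$, where $\psi(z):=\log\bE[\e^{-z(X_1-X_0)}]$ is the Laplace exponent of the unkilled process. If a passage time were lattice, then $\Phi(i\theta)=i\theta'$ for some real $\theta\ne0$ and $\theta'$. Then $\psi(i\theta')=i\theta$, so $\theta'\ne0$ and $X_1-X_0$ would be lattice.

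Thus the passage times are non-lattice, and in particular not deterministic. Since their laws depend only on the distance and $r$ is linear, the conditions (V), $\mathrm{(N)}_\lambda$ and (U) all hold. The assertions follow from Theorems \ref{thm:nonmin} and \ref{thm:yaglom}.
\end{proof}

\appendix

\section{Downward skip-free Markov chains}\label{app:chain}

Let $X$ be a non-explosive continuous-time chain on $\{0,1,2,\dots\}$ whose only downward jumps are from $n$ to $n-1$. We suppose that it is irreducible on $\{1,2,\dots\}$ and hits $0$ almost surely. The analogue of Theorem \ref{thm:NY} for such chains is due to Yamato \cite{Ychain}. Put $r(x):=\bE_x[\tau]$ and
\[
B:=\inf_{c>0}\sup_{x\ge1}\bE_x\Bigl[\int_0^\tau\e^{c(r(X_t)-r(x))}dt\Bigr],
\]
with $B:=\infty$ if $r$ is not finite.

\begin{Thm}
We have $1/B\le\lambda_0\le110/B$.
\end{Thm}

\begin{proof}
The proofs of the lower bound, of Lemma \ref{lem:harnack} and of \eqref{cell} apply without change. Suppose $\lambda_0>0$. By the Markov and skip-free properties, $g(t):=\bP_n[T_{n-1}>t]$ satisfies $g(t+s)\ge g(t)g(s)$. Therefore
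\[
t^{-1}\log g(t)\le\lim_{s\to\infty}s^{-1}\log g(s)\le-\lambda_0,
\]
and so $r(n)-r(n-1)\le1/\lambda_0$. Given $z_0$, let $z_{k+1}$ be the smallest state with $r(z_k)-r(z_{k+1})\le1/\lambda_0$, and stop on reaching $0$. Then $z_{k+1}<z_k$ and $r(z_k)-r(z_{k+2})>1/\lambda_0$. Summing \eqref{cell} over these passages gives at most twice the bound of Section \ref{sec:test}.
\end{proof}

Now let $X$ jump down at rate $a$ and up at rate $b$, where $a>b>0$. Put $\rho:=\sqrt{b/a}$ and $\lambda(z):=a+b-az-b/z$. Then $\lambda_0=\lambda(\rho)$. The QSDs are the laws $\nu^z$, $z\in[\rho,1)$, with $\bP_{\nu^z}[\tau>t]=\e^{-\lambda(z)t}$, and $\log\bP_n[\tau>t]\sim-\lambda_0t$ for each $n$ (see \cite{Pollett}). Pollett proved that $\mu\{n+1\}/\mu\{n\}\to z>\rho$ is sufficient for the attraction to $\nu^z$. He asked for a necessary and sufficient condition, and for the behaviour in the critical case $z=\rho$.

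\begin{Thm}
Put $\bar\mu_n:=\mu\{n,n+1,\dots\}$. For $z\in(\rho,1)$, $\mu_t\to\nu^z$ in total variation if and only if $\bar\mu_n^{1/n}\to z$. Moreover, $\mu_t\to\nu^\rho$ in total variation if and only if $\limsup_n\bar\mu_n^{1/n}\le\rho$.
\end{Thm}

\begin{proof}
Put $\lambda:=\lambda(z)$. The passage times from $k$ to $k-1$ are independent and identically distributed, and $\bE_n[\e^{\lambda\tau}]=z^{-n}$. The stated tail conditions are equivalent to \eqref{rate}. For $z>\rho$ this follows from the proof of Lemma \ref{lem:tail}, with $a_n=n$ and time rescaled so that $\bE[\xi_k]=1$. For $z=\rho$ it holds because the condition says that $\bE_\mu[\e^{\alpha\tau}]<\infty$ for all $\alpha<\lambda_0$. Convergence to $\nu^z$ implies \eqref{ratio}, and hence \eqref{rate}.

Conversely, assume \eqref{rate}. Given the number $N$ of jumps, $\tau$ is a sum of $N$ independent exponential variables with rate $a+b>\lambda_0$. Chernoff's bound gives \eqref{many} for small $c$. Step 4 in the proof of Theorem \ref{thm:yaglom}, with $\lambda$ in place of $\lambda_0$ and $H=(a+b)/(a+b-\lambda)$, then yields \eqref{ratio}.

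The generator is bounded, so $|\bF^{(k)}|\le(2a+2b)^k\bF$ on $(0,\infty)$. By the Arzel\`a--Ascoli theorem, \eqref{ratio} therefore implies $\bF^{(k)}(t)/\bF(t)\to(-\lambda)^k$ for every $k$. For $p_j(t):=\bP_\mu[X_t=j,\tau>t]$ the forward equations read
\[
ap_1=-\bF',\qquad ap_{j+1}=p_j'+(a+b)p_j-bp_{j-1}\quad(j\ge1,\ p_0:=0).
\]
Thus $p_j=P_j(d/dt)\bF$ with polynomials $P_j$ independent of $\mu$, and $\mu_t\{j\}\to P_j(-\lambda)$. Taking $\mu=\nu^z$ shows that $P_j(-\lambda)=\nu^z\{j\}$. Scheff\'e's lemma completes the proof.
\end{proof}

\section{The proofs of some lemmas}\label{app:proofs}

\subsection{The proof of Lemma \ref{lem:tail}}

Put $\bar\mu_n:=\mu(I_{\ge a_n})$. By \eqref{cum}, the condition \eqref{tail} is equivalent to $\log\bar\mu_n=-K_n(\lambda)+o(n)$. Since $\bP_x[\tau>t]$ is non-decreasing in $x$,
\begin{align}
\bar\mu_n\bP[S_n>t]\le\bF(t)\le\sum_{j\ge1}\bar\mu_{j-1}\bP[S_j>t]. \label{sandwich}
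\end{align}
The same inequalities hold for the exponential moments. By \eqref{cum}, the difference $K_n(\lambda)-K_n(\alpha)$ lies between $(\lambda-\alpha)n$ and $C_1(\lambda-\alpha)n$ for $0\le\alpha<\lambda$. Hence
\begin{align}
\log\bar\mu_n\le-K_n(\lambda)+o(n) \label{upper}
\end{align}
holds if and only if $\bE_\mu[\e^{\alpha\tau}]<\infty$ for all $\alpha<\lambda$, that is, if and only if $\log\bF(t)\le-\lambda t+o(t)$. We may therefore assume \eqref{upper} and compare the lower bounds.

Suppose \eqref{tail}. Given $t$, choose $n$ with $K_n'(\lambda)=t+t^{2/3}+O(1)$, so that $n$ is of order $t$. Then $\tilde\bP[t<S_n<t+2t^{2/3}]\to1$, and so $\bP[S_n>t]\ge\e^{K_n(\lambda)-\lambda t-o(t)}$. Now \eqref{rate} follows from \eqref{sandwich}.

Suppose that \eqref{tail} fails. Then there is $\eps>0$ such that $\log\bar\mu_n\le-K_n(\lambda)-2\eps n$ for infinitely many $n$. For such $n$ and a small fixed $\eta>0$, monotonicity and \eqref{cum} give
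\[
\bar\mu_{j-1}\le\e^{-K_j(\lambda)-\eps n}\quad(n<j\le(1+2\eta)n).
\]
Put $n':=\lfloor(1+\eta)n\rfloor$ and $t:=K_{n'}'(\lambda)$, which is of order $n$. For small $|\beta|$, Chernoff's bound gives
\[
\bP[S_j>t]\le\exp\bigl(K_j(\lambda)-\lambda t+\beta(K_j'(\lambda)-t)+C_1\beta^2j\bigr).
\]
For $n<j\le(1+2\eta)n$ we take $\beta=0$. For the other $j$ we have $|K_j'(\lambda)-t|\ge|j-n'|\ge c\max\{j,n\}$. Taking a small $\beta$ of the sign opposite to that of $K_j'(\lambda)-t$, we get
\[
\bP[S_j>t]\le\e^{K_j(\lambda)-\lambda t-c'\max\{j,n\}}.
\]
Together with \eqref{sandwich} and \eqref{upper}, these estimates give $\bF(t)\le\e^{-\lambda t-c''n}$ for infinitely many $n$. So \eqref{rate} fails.

\subsection{The proof of Lemma \ref{lem:switch}}

We may assume that $\bE[\e^{\alpha S}]<\infty$. Let $\bP^*$ be the law under which $R$, the $\zeta_i$ and the $\zeta_i'$ are independent and exponentially tilted with parameter $\alpha$. Put $\varphi(v):=\e^{-\alpha v}1_{\{v>0\}}\le1$. Since $\e^{\alpha t}\bP[S>t]=\bE[\e^{\alpha S}]\,\bE^*[\varphi(S-t)]$, we have to show that
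\begin{align}
\bE^*[\varphi(S-t+s)]\le\e^{\alpha\eta}\bigl((1+\eps)\bE^*[\varphi(S-t)]+9\e^{-\delta\Gamma}\bigr). \label{switch}
\end{align}
Put $D_i:=\zeta_i'-\zeta_i$, and let $b_i\in\{0,1\}$ be independent fair coins. Replacing each $\zeta_i$ by $\zeta_i+b_iD_i$ does not change the law of $S$, and we let $S$ denote the new sum. Let $J:=\{i\mid D_i\in(s,s+\eta)\}$. The tilted law of $(\zeta_i,\zeta_i')$ has density at least $H^{-2}$ with respect to the original one. So $\bE^*[\#J]\ge\Gamma/H^2$, and by Chernoff's bound
\begin{align}
\bP^*[\#J<\Gamma/(2H^2)]\le\e^{-\Gamma/(8H^2)}\le\e^{-\delta\Gamma}. \label{smallJ}
\end{align}

Condition on everything except the coins $b_i$, $i\in J$, and suppose that $k:=\#J\ge\Gamma/(2H^2)$. Write $E$ for the conditional expectation, and $N_0$ and $N_1$ for the numbers of zeros and ones among these coins. For $i\in J$ we have $\varphi(v+D_i)\ge\e^{-\alpha\eta}\varphi(v+s)$. Turning over one coin at a time,
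\[
E[N_1\varphi(S-t)]=\sum_{i\in J}E[1_{\{b_i=0\}}\varphi(S+D_i-t)]\ge\e^{-\alpha\eta}E[N_0\varphi(S-t+s)].
\]
Put $\beta:=\eps/3$. By Hoeffding's inequality, the event $\{|N_1-k/2|>\beta k/2\}$ has conditional probability $\pi\le2\e^{-\beta^2k/2}\le2\e^{-\delta\Gamma}$. Hence
\[
(1+\beta)E[\varphi(S-t)]+2\pi\ge\e^{-\alpha\eta}(1-\beta)\bigl(E[\varphi(S-t+s)]-\pi\bigr).
\]
It follows that $E[\varphi(S-t+s)]\le\e^{\alpha\eta}((1+\eps)E[\varphi(S-t)]+4\pi)$. Taking expectations and using \eqref{smallJ}, we obtain \eqref{switch}.

\subsection{The proof of Lemma \ref{lem:lower}}

Take $a\in(0,\ell)$ with $\mu(I_{\ge a})>0$ and $\lambda_0r(a)<1$. Put
\[
f(t):=\bP_a[X_v\ge a\text{ for some }v\in[t,\tau)].
\]
From any point of $I_{\ge a}$ the process passes through $a$ before $\tau$. Hence $\bF(t)\ge\mu(I_{\ge a})f(t)$ and $f(t+s)\ge f(t)f(s)$. By irreducibility $f>0$. Fekete's lemma shows that $\kappa:=-\lim_{t\to\infty}t^{-1}\log f(t)$ exists and that $f(t)\le\e^{-\kappa t}$. It remains to prove $\kappa\le\lambda_0$.

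Fix $\alpha\in(\lambda_0,1/r(a))$. By \eqref{khas}, the probability of staying in $(0,a)$ for a time $s$ is at most $C\e^{-\alpha s}$, uniformly in the starting point. Decompose $\{\tau>t\}$ according to the last interval $[k,k+1)$ in which $X$ visits $I_{\ge a}$ up to time $t$. This gives
\[
\bP_a[\tau>t]\le C\sum_{0\le k\le t}f(k)\e^{-\alpha(t-k-1)}\le C'(t+1)\e^{-\min\{\kappa,\alpha\}t}.
\]
Therefore $\min\{\kappa,\alpha\}\le\lambda_0$, and so $\kappa\le\lambda_0$.

\begin{thebibliography}{99}
\bibitem{Chen} M.-F. Chen. Explicit criteria for several types of ergodicity. arXiv:math/0101227.
\bibitem{CZ} M.-F. Chen and Y.-H. Zhang. Unified representation of formulas for single birth processes. arXiv:1411.6099.
\bibitem{Chung} K. L. Chung. \emph{Markov Chains with Stationary Transition Probabilities}, 2nd ed. Springer, 1967.
\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.\ II, 2nd ed. Wiley, 1971.
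\bibitem{Kesten} H. Kesten. A ratio limit theorem for (sub) Markov chains on $\{1,2,\dots\}$ with bounded jumps. \emph{Adv. Appl. Probab.} 27:652--691, 1995.
\bibitem{KO} J. F. C. Kingman and S. Orey. Ratio limit theorems for Markov chains. \emph{Proc. Amer. Math. Soc.} 15:907--910, 1964.
\bibitem{KP} A. E. Kyprianou and Z. Palmowski. Quasi-stationary distributions for L\'evy processes. \emph{Bernoulli} 12:571--581, 2006.
\bibitem{LS} M. Lladser and J. San Mart\'{\i}n. Domain of attraction of the quasi-stationary distributions for the Ornstein--Uhlenbeck process. \emph{J. Appl. Probab.} 37:511--520, 2000.
\bibitem{MPS} S. Mart\'{\i}nez, P. Picco and J. San Mart\'{\i}n. Domain of attraction of quasi-stationary distributions for the Brownian motion with drift. \emph{Adv. Appl. Probab.} 30:385--408, 1998.
\bibitem{McD} D. R. McDonald. On local limit theorem for integer-valued random variables. \emph{Theory Probab. Appl.} 24, 1979.
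\bibitem{Muck} B. Muckenhoupt. Hardy's inequality with weights. \emph{Studia Math.} 44:31--38, 1972.
\bibitem{Noba} K. Noba. Generalized scale functions of standard processes with no positive jumps. \emph{Electron. Commun. Probab.} 25, 2020.
\bibitem{NY} K. Noba and K. Yamato. Analytic property of (generalized) scale functions for standard processes with no negative jumps and its application to quasi-stationary distributions. arXiv:2308.09935. Statements are numbered as in the version of August 2023.
\bibitem{Pollett} P. Pollett. Domains of attraction of quasi-stationary distributions for an absorbed random walk. arXiv:2611.17791.
\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{Yunif} K. Yamato. A unifying approach to non-minimal quasi-stationary distributions for one-dimensional diffusions. arXiv:2012.12971.
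\bibitem{Ychain} K. Yamato. Existence of quasi-stationary distributions for downward skip-free Markov chains. arXiv:2211.01643.
\bibitem{Ylevy} K. Yamato. Existence of quasi-stationary distributions for spectrally positive L\'evy processes on the half-line. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 20, 2023.
\bibitem{Yent} K. Yamato. Entrance boundary for standard processes with no negative jumps and its application to exponential convergence to the Yaglom limit. arXiv:2410.15447.
\bibitem{Zhang} Y.-H. Zhang. Criteria on ergodicity and strong ergodicity of single death processes. \emph{Front. Math. China} 13, 2018.
\end{thebibliography}

\end{document}
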